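# Pair breaking and permanent capture at a time-modulated impurity in the Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the scattering of a bound pair of bosons from a harmonically driven site of an attractive Bose-Hubbard chain at strong coupling, including the resonances at which the pair breaks. We obtain closed formulas for pair transmission and pair breaking, and prove an error bound that is uniform in the ratio of interaction to driving frequency. Pair breaking can remain of order one at arbitrarily strong attraction. When the drive supports a Floquet bound state in the continuum, we prove that a broken pair leaves one boson on the impurity for all later times. For incidence from one side, the limiting capture probability has the sharp maximum $2(\sqrt2-1)\approx0.83$. For antisymmetric incidence from both sides it can approach one.

## I. Introduction

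Periodic driving is a standard way to control the motion of particles in a lattice [1]. A single driven site already acts as a tunable barrier, and local modifications of a driven chain can support Floquet bound states in the continuum (BICs) [2,3]. Recent work has extended this setting to two driven sites [4] and to collisions of unbound bosons [5].

Bound pairs respond to such an impurity differently from single particles. Hübner *et al.* computed their transmission with the Floquet-Schrieffer-Wolff (FSW) transformation [6–8]. That theory assumes a stable pair, and its parameters diverge when the binding energy is a multiple of the driving frequency. Hübner later treated these resonances [9]. He showed that pair breaking vanishes when the hopping tends to zero at a fixed drive.

Ahmadi, Sheikhan and Kollath simulated the bosonic problem [10]. They confirmed the FSW result at strong attraction and found substantial pair breaking at weaker attraction. They also saw single particles linger at the impurity up to $tJ/\hbar\approx200$, and suggested a connection to BICs. This leaves open how likely a pair is to break, whether a fragment can be trapped forever, and how efficient the trapping can be.

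We answer these questions at strong coupling. Theorem 1 gives the pair dynamics on and off resonance with an error bound, and contains the FSW result and the suppression of Ref. [9] as limits. Theorem 2 establishes permanent capture, and Theorem 3 finds its optimum. Related mechanisms are known in other settings: dissociation of a pair at a static defect [11], and loading of a waveguide BIC by two-photon scattering [12,13].

Section II introduces the model. Section III A treats unpaired particles, Sec. III B pair transmission and breaking, and Sec. III C capture. Section IV summarizes the results, and the appendices contain the longer proofs.

## II. Model and Methods

We consider two bosons on an infinite chain and set $\hbar$, the hopping $J$ and the lattice spacing to one:

$$
H(t)=-\sum_j(a_j^\dagger a_{j+1}+\text{h.c.})-\frac u2\sum_jn_j(n_j-1)+\lambda\omega\cos(\omega t)\,n_0 .\tag{1}
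$$

Here $u=|U|$, and the pair hopping is $J_p=2/u$. We write $|D_j\rangle$ for a pair on site $j$, and $|i,j\rangle$ with $i<j$ for unpaired bosons. The projectors on these two sets of states are $P$ and $Q$. The pair transmission measured in Ref. [10] is $\sum_{j>0}|\langle D_j|\Psi\rangle|^2$.

Let $l$ be an integer nearest to $x=u/\omega$, and define

$$
\Delta=l\omega-u,\qquad \sigma=(-1)^l,\qquad \eta=\sqrt u/\omega .\tag{2}
$$

Thus $\Delta$ is the energy of a pair that has absorbed $l$ quanta. Our small parameter is $\eta$, which is proportional to $u^{-1/2}$ at fixed $x$. We assume

$$
l\ge1,\quad \eta\le1,\quad 0<\lambda_1\le\lambda\le\lambda_2,\quad \operatorname{dist}(\Delta,\{0,\pm2,\pm4\})\ge\delta>0 .\tag{3}
$$

The last condition avoids the thresholds of the unpaired continuum. Constants $C$ depend only on $\lambda_1,\lambda_2,\delta$, and in particular not on $l$. We will use $\sqrt{J_p}\le C\eta$ and $1/(\omega\sqrt{J_p})\le\eta$.

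In the rotating frame $\Psi=e^{-i\lambda\sin(\omega t)n_0}e^{il\omega tP}\tilde\Psi$, the Hamiltonian is $\Delta P+K(t)$ with $\|K\|\le4$. Hops onto the impurity acquire the phase $e^{i\lambda\sin\omega t}$, and hops that break a pair acquire $e^{il\omega t}$. The time average is $\bar K=H_s+V+V^\dagger$.

The term $H_s$ describes two hard-core bosons. Their one-particle Hamiltonian $h$ has unit hopping, except for $\gamma_s=\mathcal J_0(\lambda)$ on the two impurity bonds, where $\mathcal J_n$ is a Bessel function. The term $V$ breaks pairs:

$$
V=\beta\sum_\pm|v_\pm\rangle\langle w_\pm|,\qquad \beta=-\sqrt2\,\mathcal J_l(\lambda),\qquad |v_\pm\rangle=\frac{|0,1\rangle\pm|{-1},0\rangle}{\sqrt2},\tag{4}
$$

$$
|w_+\rangle=\sqrt2|D_0\rangle+\sigma\frac{|D_1\rangle+|D_{-1}\rangle}{\sqrt2},\qquad |w_-\rangle=\sigma\frac{|D_1\rangle-|D_{-1}\rangle}{\sqrt2}.
$$

The label $\pm$ is the parity under $j\to-j$.

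## III. Results

### A. Unpaired particles and the trapped mode

Let $m(z)=(z-\sqrt{z^2-4})/2$, with $|m|\le1$, be the Green function at the end of a half-chain. The impurity Green function of $h$ is $r_{00}(z)=1/[z-2\gamma_s^2m(z)]$. For $\gamma_s\ne0$ its spectral density is

$$
\nu(e)=\frac{\gamma_s^2\sqrt{4-e^2}}{\pi[(1-\gamma_s^2)^2e^2+\gamma_s^4(4-e^2)]},\qquad |e|<2 .\tag{5}
$$

The fragments of a broken pair enter through $G_\pm=\langle v_\pm|(\Delta+i0-H_s)^{-1}|v_\pm\rangle$. Hard-core bosons are equivalent to free fermions [14]. In that language, $v_+$ occupies the orbital $|0\rangle$ and the odd orbital $|1\rangle-|{-1}\rangle$, which sees a half-chain. The state $v_-$ occupies $|0\rangle$ and $h|0\rangle/(\sqrt2\gamma_s)$. Hence

$$
G_+=\int\! de\,\nu(e)\,m(\Delta-e+i0),\qquad
G_-=\iint\! de\,de'\,\frac{\nu(e)\nu(e')(e-e')^2}{4\gamma_s^2(\Delta-e-e'+i0)} .\tag{6}
$$

At $\gamma_s=0$ one boson is pinned to site 0, and $G_+=G_-=m(\Delta+i0)$.

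Pinning in the averaged model does not by itself imply permanent trapping. For that we need a bound state of the full driven problem. Modes of this kind are discussed in Refs. [2,3]; we derive the form we use.

**Lemma 1.** *For each positive zero $\lambda_0$ of $\mathcal J_0$ and each $\omega>2$ there is an amplitude $\lambda_c$, with*

$$
\lambda_0\sqrt{1-4/\omega^2}\le\lambda_c\le\lambda_0,\tag{7}
$$

*at which the one-particle Schrödinger equation has a normalized periodic solution $\phi(t)$. As $\omega\to\infty$, $|\phi_j(t)|=O((2/\omega)^{|j|})$ and $\phi(t)-e^{-i\lambda_c\sin\omega t}|0\rangle\to0$, uniformly in $t$.*

*Proof.* Set $\phi_j=\sum_{n\ne0}c_n[-m(n\omega)]^{|j|}e^{-in\omega t}$ with $c_{-n}=(-1)^nc_n$. This solves the equation at every $j\neq0$. At $j=0$ it requires

$$
\Lambda_nc_n=\tfrac\lambda2(c_{n+1}+c_{n-1}),\qquad \Lambda_n=\sqrt{n^2-4/\omega^2},\qquad n\ge1,\quad c_0=0 .
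$$

The remaining equation, for $n=0$, holds because $c_{-1}=-c_1$.

Thus $2/\lambda$ must be an eigenvalue of the compact Jacobi matrix with off-diagonal entries $(\Lambda_n\Lambda_{n+1})^{-1/2}$. These eigenvalues are simple. At $\omega=\infty$ the decaying solution is $c_n=\mathcal J_n(\lambda)$, so the positive eigenvalues are the numbers $2/\lambda_0$. Since $n\sqrt{1-4/\omega^2}\le\Lambda_n\le n$, the min-max principle gives (7).

The matrix converges in norm as $\omega\to\infty$, so the eigenvector converges. The recurrence then gives $\sum n^2|c_n-\mathcal J_n(\lambda_0)|^2\to0$, and hence convergence in $\ell^1$. The claims follow from $|m(n\omega)|\le2/\omega$ and $\sum_n\mathcal J_n(\lambda)e^{-in\omega t}=e^{-i\lambda\sin\omega t}$. ∎

The mode has quasienergy zero, in the middle of the band.

### B. Pair transmission

#### 1. Nonresonant terms

The FSW Hamiltonian of Refs. [7,8] is a chain with a three-site scatterer. We omit the $l$-th term from its Bessel sums and define

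$$
\gamma_l=\sum_{n\ne l}\frac{(-1)^nx\,\mathcal J_n(\lambda)^2}{x-n},\qquad 
\mu_l=\sum_{n\ne l}\frac{x\,\mathcal J_n(\lambda)^2}{x-n}-1 .\tag{8}
$$

Let $H^{(l)}$ have hopping $-J_p$ in the bulk and $-J_p\gamma_l$ on the two impurity bonds. Its on-site energy is $-2J_p$, plus $-J_p\mu_l$ on sites $\pm1$ and $-2J_p\mu_l$ on site 0. Because $|x/(x-n)|\le1+2|n|$ for $n\ne l$, we have $\|H^{(l)}\|\le CJ_p$.

#### 2. Transmission and breaking on and off resonance

The omitted pole is replaced by the Green functions (6):

$$
H_p=H^{(l)}-J_p\sum_\pm s_\pm|w_\pm\rangle\langle w_\pm|,\qquad s_\pm=-u\,\mathcal J_l(\lambda)^2\,G_\pm .\tag{9}
$$

Since $\operatorname{Im}s_\pm\ge0$, the evolution under $H_p$ is a contraction. The lost norm is the probability of pair breaking.

**Theorem 1.** *Assume (3). Let $\Psi(0)=d(0)$ be any normalized superposition of the states $|D_j\rangle$ with $|j|\ge3$, and let $d(t)=e^{-iH_pt}d(0)$. Then, for all $t\ge0$,*

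$$
\big\|P\Psi(t)-e^{iut-i\lambda\sin(\omega t)n_0}\,d(t)\big\|\le C\eta\,(1+J_pt)^2 .\tag{10}
$$

The proof is in Appendix B. The error is small for $J_pt\ll\eta^{-1/2}$, which covers the whole collision as $\eta\to0$. No smallness of $s_\pm$ is required.

To solve the scattering problem of $H_p$, take $d_j=e^{-ik(j-1)}+\rho_\pm e^{ik(j-1)}$ for $j\ge1$ in each parity sector, with $0<k<\pi$. The energy is $-2J_p(1+\cos k)$. In the odd sector $d_0=0$. In the even sector the equation at site 0 gives $d_0=(\gamma_l+\sigma s_+)d_1/(\cos k-\mu_l-s_+)$. The equation at site 1 then yields

$$
\rho_\pm=-\frac{Z_\pm+i}{Z_\pm-i},\qquad Z_-=z_-,\qquad Z_+=2\alpha-\frac{\alpha^2}{z_+},\tag{11}
$$

$$
z_\pm=\frac{\cos k-\mu_l-s_\pm}{\sin k},\qquad \alpha=\frac{\cos k-\mu_l+\sigma\gamma_l}{\sin k}.
$$

Up to phases, the transmitted and reflected amplitudes are $(\rho_+\mp\rho_-)/2$. The probabilities of pair transmission and pair breaking are therefore

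$$
T_p(k)=\frac{|Z_+-Z_-|^2}{|Z_+-i|^2|Z_--i|^2},\qquad 
P_b(k)=1-\frac{|\rho_+|^2+|\rho_-|^2}{2}=\sum_\pm\frac{2|\operatorname{Im}Z_\pm|}{|Z_\pm-i|^2}.\tag{12}
$$

These formulas cover three regimes.

*Closed channel.* For $|\Delta|>4$ the $s_\pm$ are real and $P_b=0$. For $|\Delta|\gg1$ we have $s_\pm\simeq x\mathcal J_l^2/(x-l)$. This restores the omitted term of (8) and reproduces the FSW transmission.

*Strong loss.* For $|\Delta|<4$ and $u\mathcal J_l^2\to\infty$, we find $P_b\to0$ and $T_p\to1/(1+4\alpha^2)$. This is the suppression of pair breaking found in Ref. [9], with a transmission that does not depend on the continuum.

*Matched loss.* For $|\Delta|<4$ and $u\mathcal J_l^2$ of order one, the breaking rate is comparable to $J_p$, and $P_b$ is of order one. This regime persists as $u\to\infty$, either near a zero of $\mathcal J_l$ or with $l$ growing slowly. There is no conflict with Ref. [9], where the drive is held fixed in the limit.

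The simulations of Ref. [10] use $x=2.62$, so $l=3$ and $\Delta=0.145u$. The channel opens for $u<27.6$. This agrees with the reported absence of pair breaking at $u=30,40$ and its appearance at weaker attraction. The trapping was seen at $u=10$ and $\lambda=2.6$, where $u\mathcal J_3^2\approx0.55$ indicates matched loss. Since $\eta\approx0.8$ there, this comparison is only qualitative.

### C. Permanent capture and its optimum

At the frequency $\omega\approx3.82$ of that simulation, Eq. (7) places the first two values of $\lambda_c$ in $[2.04,2.41]$ and $[4.70,5.53]$. The simulated amplitude $2.6$ is therefore not one of them. We now tune to $\lambda_c$ and to matched loss together.

Fix a zero $\lambda_0$, a parity $\sigma$, a number $\kappa>0$, and $q\in(0,\pi)$ with $q\ne\pi/2$. For large $l$ of that parity, choose

$$
u=\frac{\kappa}{\mathcal J_l(\lambda_0)^2},\qquad \Delta=-2\cos q,\qquad \omega=\frac{u+\Delta}{l},\qquad \lambda=\lambda_c(\omega).\tag{13}
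$$

As $l\to\infty$, $u$ grows faster than exponentially and $\eta\simeq l/\sqrt u\to0$. Also $\lambda_c-\lambda_0=O(\omega^{-2})$ and $\mathcal J_l'/\mathcal J_l=O(l)$, so $u\mathcal J_l(\lambda_c)^2\to\kappa$. Using $m(\Delta+i0)=-e^{iq}$ and dominated convergence in (8), we obtain

$$
s_\pm\to\kappa e^{iq},\qquad \mu_l\to0,\qquad \gamma_l\to\mathcal J_0(2\lambda_0).\tag{14}
$$

For the initial pair we take $d_j(0)\propto\int dk\,f(k)e^{ik(j-j_0)}$ on $j\le-3$, and zero elsewhere. Here $f$ is smooth, normalized and compactly supported in $(0,\pi)$. The packet starts at $j_0=-\lfloor\eta^{-1/8}\rfloor$, and the collision is over by the time $t_f=\eta^{-1/4}/J_p$.

**Theorem 2.** *Along the sequence (13), the exact evolution under (1) satisfies*

$$
\lim_{l\to\infty}\ \sup_{t\ge t_f}\ \Big|\langle n_0(t)\rangle-\int dk\,|f(k)|^2P_b(k)\Big|=0,\tag{15}
$$

*where $P_b$ is (12) evaluated at (14). Up to an error that vanishes uniformly for $t\ge t_f$, the state is the sum of an outgoing pair and a component with one boson in the mode $\phi(t)$ and one outgoing boson.*

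The proof is in Appendix C. The supremum extends to $t=\infty$, so the capture is permanent. In this limit every broken pair leaves exactly one boson behind.

A symmetric point absorber removes at most half of a wave incident from one side [15]. The present scatterer does better because it absorbs in both parity sectors, but it cannot be perfect in both at once.

**Theorem 3.** *If $s_+=s_-$, as is the case at $\gamma_s=0$, then for all $k$, $\mu_l$ and $\gamma_l$,*

$$
P_b(k)\le2(\sqrt2-1).\tag{16}
$$

*Equality is attained within the family (14).*

*Proof.* If $\alpha=0$, then $|\rho_+|=1$ and $P_b\le1/2$. Otherwise (11), with $z_+=z_-=z$, makes $\rho_+$ the image of $\rho_-$ under a Möbius automorphism $\mathcal M$ of the unit disk. The value $\rho_-=0$ corresponds to $z=-i$ and $Z_+=2\alpha-i\alpha^2$. Hence

$$
|\mathcal M(0)|^2=\frac{(1+\alpha^2)^2}{(1+\alpha^2)^2+4\alpha^2}\ge\frac12 .
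$$

Automorphisms preserve hyperbolic distance, so the triangle inequality gives

$$
\frac{|\rho_+|+|\rho_-|}{1+|\rho_+\rho_-|}\ge|\mathcal M(0)|\ge\frac1{\sqrt2}.
$$

Put $\Sigma=|\rho_+|+|\rho_-|$. Then $|\rho_+\rho_-|\le\sqrt2\,\Sigma-1$, and also $|\rho_+\rho_-|\le\Sigma^2/4$. It follows that

$$
|\rho_+|^2+|\rho_-|^2\ge\max\{(\sqrt2-\Sigma)^2,\ \Sigma^2/2\}\ge2(\sqrt2-1)^2,
$$

which is (16).

For $\alpha=1$ and $z=(1-i\sqrt2)/3$ we have $Z_+=1-i\sqrt2$, and (12) gives equality. In the family (14), these two conditions read

$$
\sin k-\cos k=\sigma\mathcal J_0(2\lambda_0),\qquad \kappa e^{iq}=\cos k-\tfrac13(1-i\sqrt2)\sin k .
$$

For the first zero $\lambda_0$ and odd $l$, the solution is $k\approx0.95$, $\kappa\approx0.49$, $q\approx0.90$. These values are admissible in (13). ∎

Taking $f$ narrow around this momentum, Theorems 2 and 3 give finite parameters at which $\langle n_0(t)\rangle>0.82$ for all $t\ge t_f$.

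The proof of Theorem 2 also applies to the antisymmetric combination of the packet and its mirror image. Then $P_b$ is replaced by $1-|\rho_-|^2$. This equals one for $\kappa=1$ and $q=k$, so two-sided incidence allows capture with probability arbitrarily close to one.

## IV. Summary

We have obtained the transmission and breaking probabilities of a pair at a driven impurity, Eq. (12), with the error bound (10). Pair breaking is governed by the detuning $\Delta$ and the product $u\mathcal J_l(\lambda)^2$. At the amplitudes $\lambda_c$, the long-lived localization seen in Ref. [10] has a permanent counterpart, whose limiting one-sided efficiency is at most $2(\sqrt2-1)$ and can reach that value.

The results are asymptotic in $\eta$, and we have not optimized the constants. They exclude the thresholds listed in (3) and the limit $\lambda\to0$. Control for infinite times is proved only along (13). Intermediate couplings, at which several photon channels are open together, remain to be treated.

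## Appendix A: The unpaired continuum

Let $N$ project on unpaired states with a particle on one of the sites $\pm1,\pm2$. Let $\mathcal L$ be the span of the states $|i,j\rangle$ with $|i|,|j|\le2$; it lies in the range of $N$. Put $R=(\Delta+i0-H_s)^{-1}$ and $g=1/(1+|\Delta|)$.

**Lemma 2.** *Let $F(t)\in\mathcal L$ be continuously differentiable with $F(0)=0$. Let $\chi$ solve $i\dot\chi=(H_s-\Delta)\chi+F$ with $\chi(0)=0$. For unit vectors $v,v'\in\mathcal L$,*

$$
|\langle v|R|v'\rangle|\le Cg,\qquad |G_\pm|\ge g/C,\tag{A1}
$$

$$
|\langle v|\chi(t)\rangle-\langle v|R|F(t)\rangle|\le Cg\sqrt t\,\sup\|\dot F\|,\tag{A2}
$$

$$
\int_0^t\|N\chi\|\,dt'\le Cg\,t^2\sup\|\dot F\| .\tag{A3}
$$

*Proof.* **One particle.** For $|i|,|j|\le2$, the resolvent of $h$ is $r_{ij}=r^D_{ij}+b_ib_jr_{00}$. Here $b_0=1$, $b_j=\gamma_s(-m)^{|j|}$ for $j\neq0$, and the half-chain resolvent $r^D_{ij}$ is a polynomial in $m$. From $z=m+1/m$ we get

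$$
\gamma_s^2|r_{00}|\le\frac{\gamma_s^2}{1-|1-2\gamma_s^2|}\le\frac1{2(1-\gamma_s^2)}\le C .
$$

Let $\nu_{ij}$ be the spectral measures, each of total variation at most one. They have three properties, all uniform in $\gamma_s$:

- If $i,j\ne0$, then $r_{ij}$ and the density of $\nu_{ij}$ are bounded.
- If $i\neq0$, then $\nu_{ij}$ is bounded in $L^2$, because $|\nu_{ij}|^2\le\nu_{ii}\nu_{jj}$.
- Away from $e=0,\pm2$, all densities have bounded derivatives, because $1/r_{00}=(1-\gamma_s^2)e+i\gamma_s^2\sqrt{4-e^2}$ inside the band.

**Two particles.** The spectral density $\nu^{(2)}$ between $|i,j\rangle$ and $|i',j'\rangle$ is $\nu_{ii'}*\nu_{jj'}-\nu_{ij'}*\nu_{ji'}$. Each product has a factor in $L^2$, so $\|\nu^{(2)}\|_2\le C$.

Split each factor into a smooth part and a part supported within $\delta/3$ of $\{0,\pm2\}$. The convolution of two parts of the second kind stays away from $\Delta$. Hence $\nu^{(2)}$ is uniformly $C^2$ near $\Delta$. This gives the upper bound in (A1) and the joint continuity of $G_\pm$ in $(\gamma_s,\Delta)$.

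For $|\Delta|>4$, the operator $R$ is definite and $|G_\pm|\ge1/(|\Delta|+4)$. For $|\Delta|<4$, Eq. (6) gives $\operatorname{Im}G_\pm<0$ if $\gamma_s\ne0$, while $G_\pm=m\ne0$ if $\gamma_s=0$. Compactness gives the lower bound in (A1).

**Memory term.** Integration by parts gives

$$
\chi(t)=RF(t)-\int_0^te^{-i(H_s-\Delta)(t-t')}R\dot F(t')\,dt' .\tag{A4}
$$

The matrix elements of the kernel are $M(t)=\int dE\,\nu^{(2)}(E)\,e^{-i(E-\Delta)t}/(\Delta+i0-E)$. Subtract $i\nu^{(2)}(\Delta)/(\Delta+i-E)$ from $\nu^{(2)}(E)$. This does not change $M$ for $t>0$, as one sees by closing the contour in the lower half-plane. The remaining integrand has $L^2$ norm at most $Cg$. Plancherel's theorem and the Cauchy-Schwarz inequality give (A2).

**Local decay.** For $|\Delta|>5$, (A3) follows from (A4) and $\|R\|\le Cg$. Otherwise we use the smoothing method of Kato [16]. Let $p$ project one particle on the sites $\pm1,\pm2$. For $\operatorname{Im}z>0$,

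$$
\|(p\otimes1)(z-h\otimes1-1\otimes h)^{-1}|i\rangle|j\rangle\|^2=\int\|p\,r(z-e)|i\rangle\|^2\,\nu_{jj}(de).
$$

If $i\ne0$, the integrand is bounded. If $i=0$, then $j\ne0$, so $\nu_{jj}$ has bounded density; the integrand has bounded integral by the $L^2$ property above. Thus $\|N(z-H_s)^{-1}v\|\le C$ for all such $z$. Plancherel's theorem and causality give $\|N\chi\|_{L^2(0,t)}\le C\|F\|_{L^2(0,t)}$, which implies (A3). ∎

## Appendix B: Proof of Theorem 1

### 1. Static Hamiltonian

Let $O(t)=\sum_{n\ne0}O_ne^{in\omega t}$. The equation $i\dot S-[\Delta P,S]=O$ is solved block by block by $S_n=-O_n/(n\omega+\epsilon)$, with $\epsilon\in\{0,\pm\Delta\}$. Since $|\Delta|\le\omega/2$, this multiplier has $\ell^2$ norm at most $C/\omega$. Hence $\sup\|S\|\le C\sup\|O\|/\omega$, uniformly in $l$.

Take $O=K-\bar K$ and transform with $e^{S}$. The Hamiltonian becomes

$$
\Delta P+\bar K+[\bar K,S]+\tfrac12[K-\bar K,S]+O(\omega^{-2}).
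$$

A second transformation of the same kind removes the oscillating part of order $1/\omega$. What remains is $\Delta P+\bar K+K^{(2)}+O(\omega^{-2})$, where $K^{(2)}$ is the time average of $\frac12[K-\bar K,S]$.

Write $QK(t)P=\sum_nB_ne^{in\omega t}$. Bulk bonds contribute only to $B_l$. The bond $(0,1)$ contributes

$$
-\sqrt2\,\mathcal J_n(\lambda)\,|0,1\rangle\big(\langle D_0|+(-1)^n\langle D_1|\big)
$$

to $B_{l-n}$, and the bond $(-1,0)$ contributes its mirror image. The blocks of $K^{(2)}$ are as follows.

- The $PP$ block is $\sum_{n\ne0}B_n^\dagger B_n/(\Delta-n\omega)=H^{(l)}$.
- The $QP$ block contains a hop across an impurity bond. It acts only on $|D_j\rangle$ with $|j|\le2$, and its range lies in $\mathcal L$.
- In the $QQ$ block, paths through unpaired states cancel, because the Fourier components obey $QK_{-n}Q=(-1)^nQK_nQ$. Paths through pair states give $\sum_{n\neq0}B_nB_n^\dagger/(n\omega-\Delta)$. This equals $B_{\rm b}B_{\rm b}^\dagger/u$ plus a term of order $1/\omega$ acting within $\mathcal L$. Here $B_{\rm b}$ is the $QP$ block of the undriven hopping.

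The term $B_{\rm b}B_{\rm b}^\dagger/u$ extends along the whole chain, but it can be removed. Write $H_s=-(Y+Y^\dagger)$, where $Y$ contains the hops that increase the distance between the particles. A direct calculation gives

$$
[Y^\dagger,Y]=\tfrac12B_{\rm b}B_{\rm b}^\dagger+N\,O(1)\,N .
$$

The first term arises because $Y^\dagger$ annihilates adjacent particles. The second comes from the two modified bonds and is supported on configurations with a particle at $\pm1$.

With $X=(Y-Y^\dagger)/u$ we have $[H_s,X]=-(2/u)[Y^\dagger,Y]$. Conjugation by $e^X$ therefore cancels the extended term. It adds $-XV$ to the $QP$ block, which preserves the stated support.

After subtracting the constant $\Delta$, we arrive at the self-adjoint operator

$$
H_{\rm eff}=H^{(l)}+(H_s-\Delta Q+B)+(V+W)+(V+W)^\dagger .\tag{B1}
$$

Here $B=NBN$, the operator $W$ maps the pair states with $|j|\le2$ into $\mathcal L$, and $\|B\|,\|W\|\le C/\omega$. All transformations are within $C/\omega$ of the identity. With $\tau=J_pt$,

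$$
\|e^{i\Delta t}\tilde\Psi(t)-e^{-iH_{\rm eff}t}\Psi(0)\|\le C(1/\omega+t/\omega^2)\le C\eta(1+\tau).\tag{B2}
$$

### 2. Elimination of the continuum

We work in one parity sector and drop its label, so that $H_p=H^{(l)}+\beta^2G|w\rangle\langle w|$. The initial state vanishes on $|j|\le2$, so $\|H_p^nd(0)\|\le CJ_p^n$ for $n=1,2$. By contractivity, $\|\dot d\|\le CJ_p$ and $\|\ddot d\|\le CJ_p^2$ at all times.

Put $y=\beta\langle w|d\rangle$. Differentiating $i\dot d=H^{(l)}d+\beta Gy\,w$ gives $|\beta G\dot y|\le CJ_p^2$. Combined with (A1) and $|\dot y|\le C|\beta|J_p$, this yields

$$
|\beta\dot y|\le CJ_p^2/g,\qquad |\dot y|\le C(J_p^3/g)^{1/2}.\tag{B3}
$$

To compensate the interference between $V$ and $W$, we add a small correction to $d$:

$$
d_1=-\frac{\xi\,w}{\|w\|^2},\qquad \xi=\frac{\beta A}{G(\beta^2+J_p)},\qquad A=\langle v|RW|d\rangle .
$$

By (A1), $|A/G|\le C/\omega$. Hence $|\beta\xi|\le C/\omega$ and $\|d_1\|\le C\eta$. Each time derivative adds a factor $J_p$, and $d_1(0)=0$.

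Let $\chi$ be the solution in Lemma 2 with source

$$
F=(V+W)(d+d_1)=yv+F_1,\qquad \|F_1\|\le C/\omega,\qquad \|\dot F_1\|\le CJ_p/\omega .
$$

Insert $d+d_1+\chi$ into the Schrödinger equation of (B1). The residual is

$$
(B+W^\dagger)\chi+(H^{(l)}-i\partial_t)d_1+\beta\big[\langle v|\chi\rangle-\langle v|R|F\rangle\big]w+\beta\langle v|R|F_1\rangle w .
$$

We bound the time integral of the norm of each term.

1. By (A3) and (B3), the first term contributes at most $C\omega^{-1}gt^2[(J_p^3/g)^{1/2}+J_p/\omega]\le C\eta\tau^2$.
2. The second contributes at most $C\eta\tau$.
3. By (A2) and (B3), the third contributes at most $Ct^{3/2}(J_p^2+J_p/\omega)\le C\eta\tau^{3/2}$.
4. In the fourth, the choice of $\xi$ gives $\beta\langle v|R|F_1\rangle=\beta AJ_p/(\beta^2+J_p)+\beta\langle v|RW|d_1\rangle$. This is at most $C(\sqrt{J_p}/\omega+\omega^{-2})$ in modulus, and contributes at most $C\eta\tau$.

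Duhamel's formula and (B2) now give

$$
\|e^{i\Delta t}\tilde\Psi(t)-d(t)-\chi(t)\|\le C\eta(1+\tau)^2 .\tag{B4}
$$

Projecting with $P$ and undoing the rotating frame proves (10). ∎

## Appendix C: Proof of Theorem 2

Here $o(1)$ refers to $l\to\infty$, and constants may also depend on $f$, $\kappa$ and $q$. By (7), $\gamma_s=O(\omega^{-2})$. We may therefore set $\gamma_s=0$ in (B1) without changing (B2). At $t_f$ we have $\tau=\eta^{-1/4}$, so the error in (B4) is $O(\eta^{1/2})$. For large $l$, also $\tau\ge u^{1/12}$.

We identify $d(t_f)$ and $\chi(t_f)$, and then continue each to infinite time with exact solutions of the separate channels. The continuation follows the Cook and Enss methods of scattering theory [17].

**The pair at $t_f$.** Superpose the scattering states of Sec. III B with weight $f(k)e^{-ikj_0}$. This gives an exact solution for $H_p$. Its amplitudes are smooth on the support of $f$, uniformly in $l$, because $\operatorname{Im}s_\pm$ is bounded below and $|Z_\pm-i|\ge1$.

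Integration by parts in $k$ shows that this solution differs from $d(0)$ by $o(1)$ at $t=0$. By contractivity, the difference stays $o(1)$. Since $\tau\gg|j_0|$, the same integration by parts shows that only the transmitted and reflected packets remain at $t_f$. Consequently

$$
\|d(t_f)\|^2=1-\bar P+o(1),\qquad \|\chi(t_f)\|^2=\bar P+o(1),\qquad \bar P=\int dk\,|f|^2P_b,
$$

where the second relation follows from (B4) and unitarity.

**The pair after $t_f$.** The undriven chain has exact bound pairs with wave functions $e^{ik(j+j')/2}\zeta_k^{|j-j'|}$, where

$$
E_k=-\sqrt{u^2+16\cos^2(k/2)},\qquad \zeta_k=\frac{4\cos(k/2)}{u+|E_k|}=O(1/u).
$$

Superpose them with the momentum amplitudes of the two outgoing packets, and call the result $\Phi_p(t)$. It agrees with $P\Psi(t_f)$ up to $o(1)$ at $t_f$, and solves the undriven equation exactly.

Its group velocity is $2J_p\sin k\,[1+O(u^{-2})]$, directed away from the impurity. Repeated integration by parts gives $\|n_0\Phi_p(t)\|\le C_n(J_pt)^{-n}$ for every $n$ and all $t\ge t_f$. The residual caused by the drive has time integral at most $C_n\omega u\,\tau^{1-n}$. This tends to zero for large fixed $n$.

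**The fragments at $t_f$.** Let $\chi_1$ be the response to $F_1$. By (A3),

$$
\|\chi_1\|^2\le2\sup\|F_1\|\int_0^{t_f}\|N\chi_1\|\,dt\le C\eta^2\tau^2\to0 .
$$

The remaining source is $Vd=y_R|0,1\rangle+y_L|{-1},0\rangle$. Since $\gamma_s=0$, one boson stays at site 0 and the other moves on a half-chain. We treat the right side; the left side is its mirror image.

Along (13), $|\beta|\le C\sqrt{J_p}$ and $\|H_p\|\le CJ_p$. Hence $|\partial_t^ny_R|\le CJ_p^{n+1/2}$. Also $y_R(0)=\dot y_R(0)=0$, so we may extend $y_R$ by zero to negative times. Consider the retarded wave

$$
\chi^R_j(t)=-e^{iqj}\,y_R\!\left(t-\frac{j}{2\sin q}\right),\qquad j\ge1 .
$$

Its value at $j=0$ would be $-y_R(t)$, which reproduces the source at $j=1$. By Taylor's theorem it solves the half-chain equation up to $CJ_p^{5/2}$ on each of $O(1+t)$ sites. Its error at $t_f$ is thus at most $CJ_p\tau^{3/2}=o(1)$.

The wave has two further properties. First, $|\chi_j^R|\le C\sqrt{J_p}$, so its weight on $j<\sqrt u$ is $o(1)$. Second, $\sum_j|\chi^R_{j+1}-e^{iq}\chi^R_j|^2=o(1)$, so its momentum concentrates at $q$. We may therefore cut off the sites $j<\sqrt u$ and then apply a fixed smooth momentum filter, supported in $(0,\pi)$ and equal to one near $q$. This changes the state by $o(1)$.

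**The fragments after $t_f$.** Let $\psi(t)$ be the evolution on the undriven chain of the filtered right and left waves. The filter keeps their speeds bounded below and directed outward. Integration by parts in the filtered propagator gives

$$
\sum_je^{-|j|}|\psi_j(t)|\le C_n(\sqrt u+t-t_f)^{-n}.
$$

With $\phi$ from Lemma 1, define

$$
\Phi_s(t)=e^{-i\Delta t_f}\sum_{i,j}\phi_i(t)\psi_j(t)\,a_i^\dagger a_j^\dagger|\mathrm{vac}\rangle .
$$

By Lemma 1 and (B4), it agrees with $Q\Psi(t_f)$ up to $o(1)$ at $t_f$. The mode $\phi$ solves the driven one-particle equation exactly. The only residuals are therefore the drive acting on $\psi$ and the interaction between $\phi$ and $\psi$. Together they are at most $Cu\sum_je^{-|j|}|\psi_j|$, whose integral over $t\ge t_f$ tends to zero.

**Conclusion.** Duhamel's formula for the exact unitary evolution gives

$$
\sup_{t\ge t_f}\|\Psi(t)-\Phi_p(t)-\Phi_s(t)\|\to0 .
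$$

Uniformly for $t\ge t_f$, we have $n_0\Phi_p=o(1)$, $n_0\Phi_s=\Phi_s+o(1)$ and $\|\Phi_s\|^2=\bar P+o(1)$. This proves (15). ∎

## References

[1] A. Eckardt, Rev. Mod. Phys. **89**, 011004 (2017).

[2] S. Longhi and G. Della Valle, Sci. Rep. **3**, 2219 (2013).

[3] S. A. Reyes, D. Thuberg, D. Pérez, C. Dauer, and S. Eggert, New J. Phys. **19**, 043029 (2017).

[4] V. Bruno, C. Kollath, R. Citro, and A. Sheikhan, arXiv:2605.31592.

[5] J. W. Liu *et al.*, arXiv:2612.09796.

[6] M. Bukov, M. Kolodrubetz, and A. Polkovnikov, Phys. Rev. Lett. **116**, 125301 (2016).

[7] F. Hübner, C. Dauer, S. Eggert, C. Kollath, and A. Sheikhan, arXiv:2112.07964.

[8] F. Hübner, C. Dauer, S. Eggert, C. Kollath, and A. Sheikhan, arXiv:2305.16743.

[9] F. Hübner, SciPost Phys. **16**, 005 (2024).

[10] N. Ahmadi, A. Sheikhan, and C. Kollath, arXiv:2511.17032.

[11] A. R. Kolovsky, J. Link, and S. Wimberger, arXiv:1112.6313.

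[12] G. Calajò, Y.-L. L. Fang, H. U. Baranger, and F. Ciccarello, Phys. Rev. Lett. **122**, 073601 (2019).

[13] R. Trivedi, D. Malz, S. Fan, and J. Vučković, arXiv:2009.08602.

[14] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[15] A. Merkel *et al.*, arXiv:1509.01443.

[16] T. Kato, Math. Ann. **162**, 258 (1966).

[17] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory* (Academic Press, 1979).
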